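# A short proof of the sharp spreading rate for the fractional Fisher–KPP equation on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu proved that solutions of the fractional Fisher–KPP equation on $\mathbb Z^d$ with finitely supported data spread at the exponential rate $f'(0)/(d+2s)$. We give a short, self-contained proof under the same hypotheses. Each half of the theorem follows from one comparison with a function of time multiplied by the stationary profile $\min\{1,(R/|x|)^{d+2s}\}$. No fractional heat-kernel bound, moving barrier, compactness argument or Liouville theorem is needed. The same barriers locate the level sets up to a constant factor under a Dini condition on $f$.

## 1. Introduction

Let $d\ge1$, $0<s<1$ and $q=d+2s$. On $\ell^\infty=\ell^\infty(\mathbb Z^d)$ define $Pv(x)=\frac1{2d}\sum_{|z|=1}v(x+z)$, $A=I-P$, and

$$
A^sv=c_s\int_0^\infty\bigl(v-e^{-rA}v\bigr)\frac{dr}{r^{1+s}},\qquad c_s=\frac{s}{\Gamma(1-s)}. \tag{1}
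$$

We study the solution $u\in C^1([0,\infty);\ell^\infty)$ of

$$
\partial_tu+A^su=f(u),\qquad u(0)=u_0,\qquad 0\le u_0\le1,\quad u_0\not\equiv0. \tag{2}
$$

The reaction satisfies

$$
f\in C^1([0,1]),\quad f(0)=f(1)=0,\quad a:=f'(0)>0,\quad 0<f(r)\le ar\ \text{ for }0<r<1. \tag{F}
$$

For $0<\theta<1$ put $R_\theta(t)=\sup\{|x|:u(t,x)\ge\theta\}$. The following is the main theorem of Hu [9, Theorem 2.3].

**Theorem 1.** *Assume (F), and let $u_0$ be finitely supported. For every $\varepsilon>0$,*

$$
\lim_{t\to\infty}\ \inf_{|x|\le e^{(a-\varepsilon)t/q}}u(t,x)=1,
\qquad
\lim_{t\to\infty}\ \sup_{|x|\ge e^{(a+\varepsilon)t/q}}u(t,x)=0 .
$$

*Consequently $t^{-1}\log R_\theta(t)\to a/(d+2s)$ for every $\theta\in(0,1)$.*

### Previous work

To our knowledge, the only earlier proof of Theorem 1 is the one in Sections 3–6 of [9]. Several related results are known in continuous space.

- Cabré and Roquejoffre [3] found the rate $a/q$ on $\mathbb R^d$ for concave $f$, using heat-kernel bounds and an iteration. Cabré, Coulon and Roquejoffre [2] obtained constant-factor bounds for logistic reactions, using moving barriers.
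- For convolution equations with heavy tails, Garnier [6] proved acceleration. Finkelshtein, Kondratiev and Tkachov [5] sharpened his bounds and treated higher dimensions. Bouin, Garnier, Henderson and Patout [1] gave a simpler argument for the logistic equation on $\mathbb R$, based on a moving logistic profile.
- Following [1], Hu [10] recently proved constant-factor bounds on $\mathbb R$ for kernels with power tails, assuming in addition that $ar-f(r)\le Cr^{1+\sigma}$ for some $\sigma>0$. That proof uses moving barriers and then a separate lemma to raise a positive lower bound to any level below one.

### What is new

The contribution is a simpler proof. To bound $u(T,\cdot)$ from below on a ball of radius $R=e^{bT}$, we do not follow the front. We use, from time $1$ onwards, a profile that already has the final radius $R$. Over the whole time interval, diffusion costs this profile only a factor $\exp(-CTR^{-s})$, which tends to $1$. What remains is a scalar ODE, and it carries the amplitude from order $R^{-q}$ to any level $\theta<1$. One comparison therefore gives both the sharp rate and the convergence to $1$.

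| Step | In [9] | Here |
|---|---|---|
| Jump kernel | Stirling estimates, Poisson tails, a tilted Gaussian bound, a product formula (Lemma 3.1, Prop. 3.2) | One Fourier inversion formula |
| Kernel of $e^{-tA^s}$ | Convolution powers and Poisson moments (Prop. 3.4) | Not needed |
| Profile estimate | Symmetrization, Hessian bounds, near and far fields (Lemma 4.3) | The triangle inequality |
| Lower bound | Expanding barrier, giving a small plateau (Prop. 5.1, Cor. 5.2) | One barrier of fixed shape |
| Convergence to $1$ | Compactness, entire solutions, a Liouville theorem (Lemma 5.3, Prop. 5.4) | No further step |

Sections 2 and 3 contain the whole proof and use no result from the references. Section 4 is a by-product: it extends the constant-factor localization of [9, Theorems 2.4 and 2.5] beyond the logistic reaction. We do not treat the results of [9] on front-like data or on the limit $s\uparrow1$.

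Several ingredients have precedents. Truncated power profiles appear in [3], and truncated weights are used for upper bounds in [5]. Estimates of the type in Lemma 4 occur in [1, 2, 9, 10]. The idea that a heavy tail grows according to the reaction ODE is in [6, 8]. For the logistic reaction, subsolutions of fixed shape serve as auxiliary steps to an expanding barrier in [9, Lemmas 7.3 and 12.1]. The one-jump lower bound (8) is also used in [6, 9].

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on $d,s,f,u_0$, but not on space or time variables or on $R$.

## 2. Three lemmas

The first lemma is known; see [4] for $d=1$, [7, Theorem A.1] and [9, Proposition 3.2]. We include a short proof. Its upper bound uses exponential tilting, as does [9].

**Lemma 2 (jump kernel).** *There is a function $K$ on $\mathbb Z^d\setminus\{0\}$ such that, for all $v\in\ell^\infty$,*

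$$
A^sv(x)=\sum_{z\ne0}K(z)\bigl(v(x)-v(x+z)\bigr),\qquad c|z|^{-q}\le K(z)\le C|z|^{-q}. \tag{3}
$$

*Proof.* The operator $e^{-rA}$ is convolution with the even probability distribution $p_r=e^{-r}\sum_{n\ge0}\frac{r^n}{n!}P^n\mathbf 1_{\{0\}}$. Summing this series gives

$$
\sum_zp_r(z)e^{\zeta\cdot z}=\exp\Bigl(\frac rd\sum_{j=1}^d(\cosh\zeta_j-1)\Bigr),\qquad\zeta\in\mathbb C^d .
$$

By Fourier inversion on $Q=[-\pi,\pi]^d$, for every $\xi\in\mathbb R^d$,

$$
p_r(z)e^{\xi\cdot z}=\frac1{(2\pi)^d}\int_Q\exp\Bigl(\frac rd\sum_{j=1}^d\bigl(\cosh(\xi_j+i\omega_j)-1\bigr)\Bigr)e^{-i\omega\cdot z}\,d\omega . \tag{4}
$$

Put $\lambda(\omega)=\frac1d\sum_j(1-\cos\omega_j)$, so that $c|\omega|^2\le\lambda(\omega)\le C|\omega|^2$ on $Q$. Let $z\ne0$ and $r\ge1$.

First take $\xi=0$ in (4). Since $\cos(\omega\cdot z)\ge1-|\omega|^2|z|^2$,

$$
p_r(z)\ge\frac1{(2\pi)^d}\int_Qe^{-r\lambda(\omega)}\bigl(1-|\omega|^2|z|^2\bigr)d\omega\ge r^{-d/2}\Bigl(c-\frac{C|z|^2}r\Bigr).
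$$

Hence there is a constant $N\ge1$ such that $p_r(z)\ge cr^{-d/2}$ for $r\ge N|z|^2$.

Next take $\xi=z/(|z|\sqrt r)$. Since $|\xi_j|\le1$,

$$
\operatorname{Re}\cosh(\xi_j+i\omega_j)=\cosh\xi_j\cos\omega_j\le\cos\omega_j+\xi_j^2 .
$$

As $r|\xi|^2=1$, the integrand in (4) has modulus at most $e^{1-r\lambda(\omega)}$. Therefore

$$
p_r(z)\le Cr^{-d/2}e^{-|z|/\sqrt r}\qquad(r\ge1).
$$

For $r\le1$, note that $e^rp_r(z)$ is a power series in $r$ with nonnegative coefficients and no constant term. Thus $p_r(z)\le e\,r\,p_1(z)\le Cre^{-|z|}$.

Define $K(z)=c_s\int_0^\infty p_r(z)r^{-1-s}dr$. The three bounds on $p_r$ give

$$
c\int_{N|z|^2}^\infty\frac{dr}{r^{1+q/2}}\le K(z)\le Ce^{-|z|}+C\int_0^\infty e^{-|z|/\sqrt r}\frac{dr}{r^{1+q/2}} .
$$

The substitution $r=|z|^2\tau$ shows that both integrals are finite positive multiples of $|z|^{-q}$. This proves the bounds in (3). Since $q>d$, the kernel is summable, and the formula in (3) follows from (1) by Fubini's theorem. ∎

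Put $\kappa=\sum_{z\neq0}K(z)$. Extend $f$ by zero outside $[0,1]$. Then $f$ has a global Lipschitz constant $L$, and $0\le f(r)\le ar$ for all $r\ge0$. A function $v\in C^1([t_0,t_1];\ell^\infty)$ is a *subsolution* if $\partial_tv+A^sv\le f(v)$, and a *supersolution* if the reverse inequality holds.

**Lemma 3 (comparison).** *If $v$ is a subsolution, $w$ is a supersolution and $v(t_0)\le w(t_0)$, then $v\le w$ on $[t_0,t_1]$.*

*Proof.* Let $g=v-w$ and $D(t)=\sup_x\max\{g(t,x),0\}$. Wherever $g(t,x)>0$, (3) gives $\partial_tg(t,x)\le(\kappa+L)D(t)$. Integrate from the last time at which $g(\cdot,x)\le0$, and take the supremum over $x$. This gives $D(t)\le(\kappa+L)\int_{t_0}^tD$, so $D=0$ by Gronwall's inequality. ∎

Equation (2) is a globally Lipschitz ODE in $\ell^\infty$, so it has a unique global solution. Comparison with the constants $0$ and $1$ gives $0\le u\le1$. In particular, the extension of $f$ does not affect $u$.

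For $R\ge1$ define

$$
\varphi_R(x)=\Bigl(\frac R{\max\{R,|x|\}}\Bigr)^q .
$$

This profile equals $1$ on the ball $|x|\le R$ and equals $(R/|x|)^q$ outside it.

**Lemma 4 (profile).** *There is $M=M(d,s)>0$ such that, for all $R\ge1$,*

$$
|A^s\varphi_R|\le\delta_R\,\varphi_R,\qquad\text{where }\ \delta_R:=MR^{-s}. \tag{5}
$$

*Proof.* Let $m(x)=\max\{R,|x|\}$. Then $m\ge R$ and $|m(x+z)-m(x)|\le|z|$, so

$$
\Bigl(1+\frac{|z|}R\Bigr)^{-q}\le\frac{\varphi_R(x+z)}{\varphi_R(x)}=\Bigl(\frac{m(x)}{m(x+z)}\Bigr)^q\le\Bigl(1+\frac{|z|}{m(x+z)}\Bigr)^q .
$$

For $b\ge0$ we have $(1+b)^{-q}\ge1-qb^s$ and $(1+b)^q\le1+2^q(b^s+b^q)$. Indeed, for $b\le1$ these follow from convexity and $b\le b^s$, and for $b\ge1$ they are immediate. Hence

$$
\Bigl|\frac{\varphi_R(x+z)}{\varphi_R(x)}-1\Bigr|\le C\frac{|z|^s}{R^s}+C\frac{|z|^q}{m(x+z)^q}.
$$

Multiply by $K(z)\le C|z|^{-q}$ and sum over $z$:

$$
\frac{|A^s\varphi_R(x)|}{\varphi_R(x)}\le CR^{-s}\sum_{z\ne0}|z|^{-d-s}+C\sum_{y\in\mathbb Z^d}m(y)^{-q}\le CR^{-s}+CR^{d-q}.
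$$

Since $d-q=-2s$ and $R\ge1$, this proves (5). ∎

## 3. Proof of Theorem 1

### Upper bound

By (5), the function $w=e^{(a+\delta_R)t}\varphi_R$ satisfies $\partial_tw+A^sw\ge aw\ge f(w)$. Lemma 3 therefore gives

$$
u_0\le\varphi_R\quad\Longrightarrow\quad u(t)\le e^{(a+\delta_R)t}\varphi_R\quad\text{for all }t\ge0. \tag{6}
$$

Fix $R$ so large that $u_0$ vanishes for $|x|>R$ and $\delta_R\le\varepsilon/2$. Then (6) applies, and

$$
\sup_{|x|\ge e^{(a+\varepsilon)t/q}}u(t,x)\le R^qe^{-\varepsilon t/2}\longrightarrow0. \tag{7}
$$

### Lower bound

**The tail at time 1.** Choose $x_0$ with $u_0(x_0)>0$. Since $f\ge0$, the function $U=e^{\kappa t}u$ satisfies

$$
\partial_tU(t,x)\ge\sum_{z\ne0}K(z)U(t,x+z)\ge0 .
$$

Thus $U(t,x_0)\ge u_0(x_0)$ for all $t$. For $x\ne x_0$, keeping only the term $z=x_0-x$ gives $U(1,x)\ge K(x_0-x)u_0(x_0)$. By (3), there is $c_0>0$ such that

$$
u(1,x)\ge c_0\max\{1,|x|\}^{-q}\ge c_0R^{-q}\varphi_R(x)\qquad\text{for all }x\text{ and all }R\ge1. \tag{8}
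$$

**The amplitude.** Let

$$
h(y)=\min_{0\le r\le y}\frac{f(r)}r,\qquad 0\le y\le1,
$$

where the quotient is given the value $a$ at $r=0$. The function $h$ is continuous, nonincreasing and positive on $[0,1)$, with $h(0)=a$. By definition,

$$
f(r)\ge h(y)\,r\qquad\text{for }0\le r\le y. \tag{9}
$$

Fix $\theta\in(0,1)$, and define $Y:(-\infty,0]\to(0,\theta]$ by $\int_{Y(t)}^\theta\frac{dy}{y\,h(y)}=-t$. This is possible because the integral diverges at $0$. Then

$$
Y'=h(Y)\,Y,\qquad Y(0)=\theta,\qquad Y(-\infty)=0 .
$$

Since $(\log Y)'=h(Y)\to a$ as $t\to-\infty$,

$$
Y(-T)=e^{-(a+o(1))T}\qquad\text{as }T\to\infty. \tag{10}
$$

**The comparison.** Suppose that $T>1$ and $R\ge1$ satisfy

$$
R^q\,Y(1-T)\le c_0, \tag{11}
$$

and set

$$
v(t,x)=e^{-\delta_Rt}\,Y(t-T)\,\varphi_R(x),\qquad1\le t\le T .
$$

We have $0\le v(t,x)\le Y(t-T)$, so (5) and (9) give

$$
\partial_tv+A^sv\le h\bigl(Y(t-T)\bigr)\,v\le f(v).
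$$

Also $v(1)\le u(1)$ by (8) and (11). Lemma 3 gives $u(T)\ge v(T)$. Since $\varphi_R=1$ on the ball of radius $R$,

$$
u(T,x)\ge\theta\exp\bigl(-MTR^{-s}\bigr)\qquad\text{for }|x|\le R. \tag{12}
$$

**Conclusion.** We may assume $\varepsilon<a$, because decreasing $\varepsilon$ enlarges the ball in the theorem. Take $R=e^{(a-\varepsilon)T/q}$. By (10), condition (11) holds for all large $T$. Moreover $TR^{-s}\to0$. Hence (12) gives

$$
\liminf_{T\to\infty}\ \inf_{|x|\le e^{(a-\varepsilon)T/q}}u(T,x)\ge\theta .
$$

Since $\theta<1$ is arbitrary and $u\le1$, the infimum tends to $1$.

Finally, fix $\theta\in(0,1)$ and $\varepsilon\in(0,a)$. This limit, applied on a coordinate axis, and (7) give

$$
\lfloor e^{(a-\varepsilon)t/q}\rfloor\le R_\theta(t)\le e^{(a+\varepsilon)t/q}
$$

for all large $t$. As $\varepsilon$ is arbitrary, $t^{-1}\log R_\theta(t)\to a/q$. This completes the proof of Theorem 1. ∎

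## 4. A by-product: localization up to a constant factor

**Theorem 5.** *Assume (F), and let the datum in (2) satisfy $u_0(x)\le C(1+|x|)^{-q}$.*

*(a) We have $u(t,x)\le Ce^{at}|x|^{-q}$ for all $t\ge0$ and $x\ne0$.*

*(b) Suppose also that*

$$
\int_0^1\frac{a-h(y)}y\,dy<\infty. \tag{13}
$$

*Then for each $\theta\in(0,1)$ there are $c_\theta,C_\theta>0$ such that, for all large $t$,*

$$
\{x\in\mathbb Z^d:|x|\le c_\theta e^{at/q}\}\subseteq\{x:u(t,x)\ge\theta\}\subseteq\{x:|x|\le C_\theta e^{at/q}\}.
$$

*In particular, $\log R_\theta(t)=at/q+O(1)$.*

Condition (13) holds whenever $ar-f(r)\le Cr^{1+\sigma}$ for some $\sigma>0$, which is the hypothesis used on the real line in [10]. The case $f(r)=ar(1-r)$ of part (b) is [9, Theorems 2.4 and 2.5].

*Proof.* (a) We restart (6) at integer times. Choose $\rho_0\ge1$ with $u_0\le\varphi_{\rho_0}$, and define

$$
\rho_{n+1}^q=e^{a+\delta_{\rho_n}}\rho_n^q .
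$$

If $u(n)\le\varphi_{\rho_n}$, then (6) and $u\le1$ give

$$
u(t)\le\min\bigl\{1,\,e^{a+\delta_{\rho_n}}\varphi_{\rho_n}\bigr\}=\varphi_{\rho_{n+1}}\qquad\text{for }n\le t\le n+1 .
$$

By induction, this holds for every $n$. Since $\rho_n\ge e^{an/q}$, the series $\sum_n\delta_{\rho_n}$ converges. Hence $\rho_n^q\le Ce^{an}$, and (a) follows.

(b) The second inclusion follows from (a). For the first, note that the proof of (12) did not use finite support. Choose $\theta'\in(\theta,1)$ and construct $Y$ with $Y(0)=\theta'$. Then

$$
\log\frac{e^{aT}Y(-T)}{\theta'}=\int_{-T}^0\bigl(a-h(Y(t))\bigr)dt\le\int_0^{\theta'}\frac{a-h(y)}{y\,h(y)}\,dy .
$$

The last integral is finite by (13), because $h\ge h(\theta')>0$ on $[0,\theta']$. So $e^{aT}Y(-T)$ is bounded. If $c_\theta$ is small enough, (11) therefore holds with $R=c_\theta e^{aT/q}$, and $R\ge1$ for large $T$. By (12), $u(T,x)\ge\theta'\exp(-MTR^{-s})\ge\theta$ for $|x|\le R$ and all large $T$. ∎
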